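\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbf P}
\renewcommand{\AA}{\mathbf A}
\newcommand{\CC}{\mathbf C}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\Gm}{\mathbf G_{\mathrm m}}
\newcommand{\OO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\tG}{\widetilde G}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Spec}{\operatorname{Spec}}
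\newcommand{\rs}{\mathrm{rs}}

\title[Elliptic models of linear quotients]{Algebraically elliptic models of linear quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that the quotient of a generically free representation of any connected linear algebraic group has a smooth projective model that is algebraically elliptic in the sense of Gromov. The same holds for finite groups of nilpotency class two, including Saltman's counterexamples to Noether's problem. For an arbitrary finite group, the existence of such a model implies the Beckmann--Black lifting property over every field containing $\CC$.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
\subsection{Gromov ellipticity of unirational varieties}
The ground field is $\CC$. A \emph{dominating spray} on a smooth variety $Y$ consists of a vector bundle $p:E\to Y$ and a morphism $s:E\to Y$ that agrees with $p$ on the zero section and whose restriction to each fiber is a submersion at the origin. A variety carrying such a spray is called \emph{algebraically elliptic}. It is dominated by a fiber of $E$, and hence is unirational. Gromov asked whether every smooth complete unirational variety is algebraically elliptic, and whether ellipticity is a birational invariant; see \cite[Section~3.5]{Gro} and \cite[Section~4]{Zai}.

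Banecki proved that smooth projective retract rational varieties are elliptic \cite{Ban}, and Kaliman extended this to complete varieties \cite{Kal}. Further examples have been found one family at a time, by means of explicit rational curves. They include cubic hypersurfaces \cite{KZcubic}, quartic double spaces \cite{DKZdouble}, certain threefolds with two conic bundle structures \cite{Zai2}, and the resolutions of determinantal quartic threefolds studied by Dvorsky, Kaliman, and Zaidenberg \cite{DKZ}.

Besides Fano varieties, the classical source of unirational varieties is invariant theory. Let $V$ be a generically free representation of a linear algebraic group $H$. We write $V/H$ for any model of the field $\CC(V)^H$ and call it a \emph{linear quotient}. Its stable birational class depends only on $H$; see the survey \cite{CTS}. Saltman \cite{Sal1} and Bogomolov \cite{Bog} found finite $p$-groups of nilpotency class two for which $V/H$ is not retract rational. For connected groups, retract rationality has been proved only in special cases. For instance, it holds for $\mathrm{PGL}_n$ with $n$ prime \cite{Sal2}, while for general $n$ it is a long-standing problem.

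A linear quotient is stably birational to a homogeneous space $\mathrm{SL}_n/H$, and this space is known to be elliptic \cite[Section~2.2]{Zai}. The difficulty lies in passing to a complete model. The sprays coming from $\mathrm{SL}_n$ do not change the $H$-torsor attached to a point, so they give no motion across a boundary divisor along which this torsor ramifies. In this paper we construct the missing sprays.

\subsection{The main theorem}
A group $\Gamma$ is called \emph{$2$-Engel} if each of its elements commutes with all of its conjugates. Every group of nilpotency class at most two has this property.

\begin{theorem}\label{thm:main}
Let $H=H_1\times\Gamma$, where $H_1$ is a connected linear algebraic group and $\Gamma$ is a finite $2$-Engel group. Let $Y$ be a smooth projective variety stably birational to a linear quotient $V/H$. Then there is a composition $Y_0\to Y$ of blow-ups with smooth centers such that the following hold.
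\begin{enumerate}
\item The variety $Y_0$ is algebraically elliptic.
\item Every smooth complete variety admitting a birational morphism to $Y_0$ is algebraically elliptic.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:examples}
\leavevmode
\begin{enumerate}
\item For all $n$ and all $m\ge2$, the moduli space of $m$-tuples of $n\times n$ matrices up to simultaneous conjugation has an elliptic smooth projective model.
\item The same holds for the moduli space of hypersurfaces of degree $d\ge3$ in $\PP^n$, $n\ge3$.
\item For every prime $p$ there is a smooth projective elliptic variety whose Brauer group has an element of order $p$.
\end{enumerate}
\end{corollary}

For (1) and (2) we apply the theorem to $\mathrm{PGL}_n$ and to $\mathrm{GL}_{n+1}/\mu_d$, which act generically freely on the tuples and on the forms, respectively. For (3) we use the groups of \cite{Sal1,Bog}.

Extending Theorem~\ref{thm:main} to all finite groups would settle a problem in inverse Galois theory. A finite group $\Gamma$ has the \emph{Beckmann--Black property} over a field $F$ if every $\Gamma$-torsor over $F$ is the fiber, at an $F$-point, of a geometrically connected $\Gamma$-torsor over an open subset of $\AA^1_F$; see \cite{Bec,Bla}. Colliot-Th\'el\`ene proved this property for all $\Gamma$ over large fields of characteristic zero \cite{CT}. To our knowledge, it is open over general function fields of complex varieties.

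\begin{theorem}\label{thm:BB}
Let $V$ be a faithful representation of a finite group $\Gamma$. If $V/\Gamma$ has an algebraically elliptic smooth projective model, then $\Gamma$ has the Beckmann--Black property over every field containing $\CC$.
\end{theorem}

As in \cite{DKZ}, we move a troublesome point to a place where sprays are available and then transport the sprays back. Here the object being moved is a torsor. In Section~\ref{sec:sprays} we show that $Y$ has enough sprays at $y$ if it is a rational retract of a homogeneous space by a section regular at $y$. This adapts Banecki's argument for affine space. In Section~\ref{sec:links} we introduce operations on torsors that produce new such sections from a given one. We deduce Theorem~\ref{thm:main} from Theorem~\ref{thm:relocation}, which says that these operations remove the ramification along any valuation. That theorem is proved in Section~\ref{sec:relocation}, and Theorem~\ref{thm:BB} in Section~\ref{sec:BB}.

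\begin{remark}
Theorem~\ref{thm:main} answers Gromov's first question for these linear quotients up to blowing up. We do not know whether one can always take $Y_0=Y$, and we do not settle either of his questions in general.
\end{remark}

\section{From rational retractions to local sprays}\label{sec:sprays}
In this section $H$ is an arbitrary linear algebraic group. We fix an embedding of $H$ in a general linear group $G$ and let $X=G/H$. This is a smooth quasi-projective variety.

\subsection{Local sprays and admissible points}
By a \emph{local rank-one spray} at a point $y$ of a smooth variety $Y$ we mean a morphism $s:U\times\AA^1\to Y$, where $U$ is an open neighborhood of $y$, such that $s(u,0)=u$. Its \emph{velocity} is the vector $\partial_ts(y,0)\in T_yY$. We use the following form of Gromov's localization principle; see \cite{KZ} and \cite[Lemma~3.2]{DKZ}.

\begin{lemma}\label{lem:localglobal}
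A smooth variety $Y$ is algebraically elliptic if, for every $y\in Y$, the velocities of local rank-one sprays at $y$ span $T_yY$.
\end{lemma}

\begin{definition}\label{def:admissible}
Let $Y$ be a variety with function field $K$, and let $\eta\in Y(K)$ be its generic point. A point $x\in X(K)$ is \emph{admissible} if there exist a rational map
\[
 r:X\times\AA^k\dashrightarrow Y
\]
and $a\in K^k$ such that $r$ is regular at $(x,a)$ and $r(x,a)=\eta$.
\end{definition}

This property depends only on $K$, and not on the model $Y$. We also regard $x$ as a rational map $Y\dashrightarrow X$. The aim of this section is the following criterion.

\begin{proposition}\label{prop:criterion}
Let $Y$ be a smooth complete variety and let $y\in Y$. If some admissible point $x:Y\dashrightarrow X$ is regular at $y$, then the velocities of local rank-one sprays at $y$ span $T_yY$.
\end{proposition}

\begin{notation}\label{nota:P}
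Under the assumptions of the proposition, we choose an affine neighborhood $U$ of $y$ on which $x$ is regular and which has a closed embedding $\iota$ in a torus $\Gm^l$. We set
\[
 \tG=G\times\Gm^l,\qquad P=X\times\Gm^l,
\]
and identify $U$ with a closed subvariety of $P$ by means of $(x,\iota)$. The group $\tG$ acts transitively on $P$. It is the group of units of an algebra of dimension $d=\dim\tG$. Hence it is an open subset of $\AA^d\subset\PP^d$, and its left and right translations extend to automorphisms of $\PP^d$.

Let $r$ and $a$ be as in Definition~\ref{def:admissible}. We extend the coordinates of $a$ to rational functions on $\Gm^l$ that are regular at the generic point of $\iota(U)$. Substituting these functions in $r$, we obtain a rational map
\[
 r':P\dashrightarrow U
\]
which is regular at the generic point of $U$ and induces the identity of $U$.
\end{notation}

\subsection{Making the retraction regular}
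The map $r'$ need not be defined at $y$. We correct this by precomposing it with a suitable self-map of $P$. For an affine space acting on itself by translations, the next lemma and its proof are due to Banecki \cite[Propositions~2.2 and~3.1]{Ban}. In our setting, homogeneity supplies the finiteness that he obtains from Noether normalization.

\begin{lemma}\label{lem:retraction}
There is a rational map $\rho:P\dashrightarrow U$ that is regular at $y$ and restricts to the identity on a neighborhood of $y$ in $U$.
\end{lemma}
\begin{proof}
Let $u_1,\ldots,u_n$ generate the algebra $\OO(U)$. We write $u_i\circ r'=f_i/f$, where $f,f_i\in\OO_{P,y}$ and $f|_U\ne0$. Then $f_i|_U=u_i\,f|_U$. We choose $Q\in\OO(U)$ generating the same ideal of $\OO_{U,y}$ as $f|_U$, and let $D\subset U$ be its zero set. We may assume that $y\in D$ and that $c=\dim P-\dim U$ is positive, since otherwise $\rho=r'$ works.

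\emph{Choosing a transversal.}
The set
\[
 B=\{(g,g\cdot u):g\in\tG,\ u\in D\}
\]
is closed in $\tG\times P$ and has dimension $d+\dim U-1$. Its closure $\overline B\subset\PP^d\times P$ is invariant under the action $h\cdot(g,z)=(hg,h\cdot z)$ of $\tG$. All fibers of $\overline B\to P$ are therefore isomorphic, and their dimension is $d-c-1$.

Let $\overline L\subset\PP^d$ be a general linear subspace of dimension $c$ through $1\in\tG$, and let $L=\overline L\cap\tG$. Projecting from $1$ and counting dimensions, we see that $\overline L$ meets the fiber $\overline B_y$ only at $1$. Since the orbit map $\tG\to P$ is a submersion and $\overline L$ is general, the morphism
\[
 \mu:L\times U\longrightarrow P,\qquad (g,u)\longmapsto g\cdot u,
\]
is \'etale at $(1,y)$. Let $A$ be the local ring of $L\times U$ at this point, and let $I$ be the ideal of $\{1\}\times U$. We claim that
\begin{equation}\label{eq:surjective}
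 \mu^*:\OO_{P,y}\longrightarrow A/QI\quad\text{is surjective}.
\end{equation}

Let $Z\subset L\times U$ be the closed subscheme defined by $QI$. Its support is the union of $L\times D$ and $\{1\}\times U$. The second set is proper over $P$, since $U$ is closed in $P$. The first is identified over $P$ with $B\cap(L\times P)$. This is an open subset of $\overline B\cap(\overline L\times P)$, which is proper over $P$, and it contains the whole fiber over $y$. Thus $Z\to P$ is proper over a neighborhood of $y$. Its fiber over $y$ is the single point $(1,y)$, and this fiber is reduced because $\mu$ is \'etale there. Consequently $A/QI$ is a finite $\OO_{P,y}$-module with one-dimensional fiber, and \eqref{eq:surjective} follows from Nakayama's lemma.

\emph{Cancelling the denominator.}
We apply \eqref{eq:surjective} to the coordinates of the projection $L\times U\to\tG\subset\AA^d$. This gives a regular germ $\gamma:(P,y)\to(\tG,1)$ such that $\gamma\circ\mu$ agrees with this projection modulo $QI$. We define a regular germ $\psi:(P,y)\to(P,y)$ by
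\[
 \psi(z)=\gamma(z)^{-1}\cdot z.
\]
Then $\psi\circ\mu$ agrees modulo $QI$ with the projection $(g,u)\mapsto u$. Hence there are $e,e_i\in I$ such that
\[
 f\circ\psi\circ\mu=f|_U\,(1+e),\qquad
 f_i\circ\psi\circ\mu=f|_U\,(u_i+e_i)
\]
in $A$. In particular $f\circ\psi\ne0$, so $\rho=r'\circ\psi$ is a well-defined rational map, and
\[
 u_i\circ\rho\circ\mu=\frac{u_i+e_i}{1+e}\in u_i+I.
\]
Since $A$ is faithfully flat over $\OO_{P,y}$, the element $f\circ\psi$ already divides $f_i\circ\psi$ in $\OO_{P,y}$. Thus $\rho$ is regular at $y$. Reducing modulo $I$, we see that it restricts to the identity on $U$.
\end{proof}

\subsection{Constructing the sprays}
\begin{proof}[Proof of Proposition~\ref{prop:criterion}]
With $\rho$ as in Lemma~\ref{lem:retraction}, we consider the rational map
\[
 \Phi:\PP^d\times P\dashrightarrow Y,\qquad \Phi(g,z)=\rho(g\cdot z).
\]
Since $Y$ is complete, its indeterminacy locus $J$ has codimension at least two. The map $\Phi$, and hence $J$, is invariant under the automorphisms $(g,z)\mapsto(gh^{-1},h\cdot z)$, $h\in\tG$. Therefore every fiber of $J\to P$ has codimension at least two in $\PP^d$. The fiber $J_y$ does not contain $1$, so a general line $\ell\subset\PP^d$ through $1$ is disjoint from $J_y$.

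As $\ell$ is complete, $\ell\times U'$ is disjoint from $J$ for some neighborhood $U'\subset U$ of $y$. We parametrize $\ell$ so that $\ell(0)=1$. Then $s(u,t)=\Phi(\ell(t),u)$ is a local rank-one spray on $U'$. Its velocity is the image of $\ell'(0)$ under the composition
\[
 T_1\tG\longrightarrow T_yP\xrightarrow{\ d\rho_y\ }T_yY.
\]
Both maps are surjective, and the directions of general lines span $T_1\tG$.
\end{proof}

\section{Linked torsors and elliptic models}\label{sec:links}
To apply Proposition~\ref{prop:criterion} everywhere, we need many admissible points. We obtain them from a single one by changing its torsor.

From now on, all rings and fields are $\CC$-algebras. For $x\in X(A)$, let $\cE_x$ be the pullback of the $H$-torsor $G\to X$. To give a point of $X(A)$ is to give an $H$-torsor over $A$ together with a basis of the vector bundle associated with it by $H\subset G$. If $A$ is local, every $H$-torsor is therefore of the form $\cE_x$, and $\cE_x\simeq\cE_{x'}$ if and only if $x'\in G(A)\cdot x$.

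\subsection{Liftable homomorphisms}
Let $\alpha:S\to H$ be a homomorphism of linear algebraic groups. An \emph{$\alpha$-reduction} of an $H$-torsor $\cE$ is an $S$-torsor $\cF$ together with an isomorphism $\alpha_*\cF\simeq\cE$.

\begin{definition}\label{def:linked}
We call $\alpha$ \emph{liftable} if, for every local ring $A$ with residue field $\kappa$ and every $H$-torsor $\cE$ over $A$, each $\alpha$-reduction of $\cE_\kappa$ is isomorphic to the restriction of an $\alpha$-reduction of $\cE$.

Two $H$-torsors over a ring are \emph{linked} if they are isomorphic to $\alpha_*\cF$ and $\beta_*\cF$, for some liftable homomorphisms $\alpha,\beta:S\to H$ and some $S$-torsor $\cF$. They are \emph{equivalent} if they can be joined by a finite chain in which consecutive torsors are linked.
\end{definition}

Compositions of liftable homomorphisms are liftable. The following lemma is a relative form of Saltman's principle that a lifting property yields a rational parametrization \cite{Sal2}.

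\begin{lemma}\label{lem:parametrization}
Let $F$ be a field, and let $x,x'\in X(F)$ have linked torsors. Then there exist an open subset $\Omega\subset X\times\AA^k$ and a morphism $m:\Omega\to X$, both defined over $\CC$, with the following properties.
\begin{enumerate}
\item For some $a\in F^k$ we have $(x,a)\in\Omega(F)$ and $m(x,a)=x'$.
\item For every field $F'$ and every $(x_1,a_1)\in\Omega(F')$, the torsors of $x_1$ and $m(x_1,a_1)$ are linked.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\alpha,\beta:S\to H$ link $\cE_x$ to $\cE_{x'}$. We embed $S$ in a general linear group $G'$ and set
\[
 W=(G\times G\times G')/S,
\]
where $S$ acts on the first two factors through $\alpha$ and $\beta$. These two factors give morphisms $q_1,q_2:W\to X$. A point of $W$ is an $S$-torsor $\cF$ with bases of the three associated vector bundles. Its images under $q_1$ and $q_2$ have torsors $\alpha_*\cF$ and $\beta_*\cF$. In particular, there is $w\in W(F)$ with $q_1(w)=x$ and $q_2(w)=x'$.

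Let $A$ be a local ring with residue field $\kappa$. The map
\begin{equation}\label{eq:lifting}
 W(A)\longrightarrow X(A)\times_{X(\kappa)}W(\kappa)
\end{equation}
induced by $q_1$ is surjective. Indeed, the $\alpha$-reduction lifts because $\alpha$ is liftable. The first basis is supplied by the point of $X(A)$, and the other two lift because $A$ is local.

Let $\zeta$ be the scheme point of $W$ underlying $w$. We choose an affine neighborhood $W_0$ of $\zeta$ and a closed embedding $e:W_0\to\AA^k$. Then $(q_1,e)$ is a closed embedding of $W_0$ in $X\times\AA^k$. Let $A$ be the local ring of $X\times\AA^k$ at the image of $\zeta$; its residue field is $\kappa(\zeta)$. We apply the surjectivity of \eqref{eq:lifting} to the projection $\Spec A\to X$ and the point $\Spec\kappa(\zeta)\to W$. The resulting morphism $\Spec A\to W$ extends to a morphism $\sigma:\Omega\to W$ on an open subset of $X\times\AA^k$. By construction, $q_1\circ\sigma$ is the projection to $X$ and $\sigma(x,e(w))=w$. We take $m=q_2\circ\sigma$ and $a=e(w)$.
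\end{proof}

\begin{corollary}\label{cor:admissible}
Let $K=\CC(Y)$, and let $x,x'\in X(K)$ have equivalent torsors. If $x$ is admissible, then so is $x'$.
\end{corollary}
\begin{proof}
We may assume that the torsors are linked. This relation is symmetric, so Lemma~\ref{lem:parametrization} allows us to write $x=m(x',b)$. If $r(x,a)=\eta$, the rational map $(x_1,b_1,a_1)\mapsto r(m(x_1,b_1),a_1)$ is regular at $(x',b,a)$ and takes the value $\eta$ there.
\end{proof}

\subsection{Removing ramification along a valuation}
The next theorem is the main step. We prove it in Section~\ref{sec:relocation}.

\begin{theorem}\label{thm:relocation}
Let $H=H_1\times\Gamma$, where $H_1$ is connected reductive and $\Gamma$ is finite and $2$-Engel. Let $R\supset\CC$ be a valuation ring of finite rank with fraction field $K$. Then every $H$-torsor over $K$ is equivalent to one that extends to $R$.
\end{theorem}

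\subsection{Constructing the elliptic model}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $V^\circ\subset V$ be an invariant dense open subset that is an $H$-torsor over its quotient. The variety $(G\times V^\circ)/H$ is an open subset of a vector bundle over $G/H$. It is also a $G$-torsor, necessarily Zariski locally trivial, over $V^\circ/H$. Hence $Y$ is stably birational to $G/H$.

Let $H'\subset H$ be the product of $\Gamma$ with a Levi subgroup of $H_1$. The generic fiber of $G/H'\to G/H$ is a torsor under a twisted form of the unipotent radical of $H_1$, and so is an affine space. Replacing $H$ by $H'$, we may assume that $H_1$ is reductive.

Let $K=\CC(Y)$ and $X=G/H$. We choose a birational map $Y\times\AA^{k'}\dashrightarrow X\times\AA^k$ and restrict it to $Y\times\{b\}$ for a general $b\in\CC^{k'}$. The first component of the restriction is an admissible point of $X(K)$.

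Every valuation ring $R\supset\CC$ of $K$ has rank at most $\dim Y$. By Theorem~\ref{thm:relocation} and Corollary~\ref{cor:admissible}, the set $X(R)$ contains an admissible point. For a fixed $x\in X(K)$, the condition $x\in X(R)$ defines an open subset of the Zariski--Riemann space of $K/\CC$. This space is quasi-compact \cite[Chapter~VI, \S17]{ZS}. Thus there are finitely many admissible points $x_1,\ldots,x_n$ such that each $X(R)$ contains one of them.

Let $\overline X$ be a projective completion of $X$. By Hironaka's theorem, there is a composition $Y_0\to Y$ of blow-ups with smooth centers on which all the maps $x_i:Y_0\to\overline X$ are morphisms. Let $Y'$ be a smooth complete variety with a birational morphism to $Y_0$; we allow $Y'=Y_0$. Any point $y\in Y'$ is the center of some valuation ring $R$ of $K$. If $x_i\in X(R)$, the morphism $x_i:Y'\to\overline X$ takes $y$ into $X$. Proposition~\ref{prop:criterion} therefore applies at every point of $Y'$, and $Y'$ is algebraically elliptic by Lemma~\ref{lem:localglobal}.
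\end{proof}

\section{Moving a torsor by a central twist}\label{sec:relocation}
We now prove Theorem~\ref{thm:relocation}, keeping its assumptions on $H$. Over a complete field, ramification is measured by a finite abelian inertia group, and we cancel its cyclic factors one at a time. A generator of such a factor need not be central in $H$. However, it commutes with its conjugates under the normalizer of a suitable maximal torus, and this is enough to produce a link.

\subsection{Two sources of liftable homomorphisms}
\begin{lemma}\label{lem:tori}
Let $C$ be a reductive group, not necessarily connected, and let $N$ be the normalizer of a maximal torus $T\subset C$.
\begin{enumerate}
\item Every $C$-torsor over a field has a reduction to $N$.
\item The inclusion $N\to C$ is liftable.
\end{enumerate}
\end{lemma}
\begin{proof}
The reductions of a $C$-torsor $\cE$ to $N$ are the sections of $\cE/N$. Let $\mathfrak c$ and $\mathfrak t$ be the Lie algebras of $C$ and $T$. The set $\mathfrak c^{\rs}$ of regular semisimple elements is equivariantly isomorphic to $C\times^N(\mathfrak t\cap\mathfrak c^{\rs})$. Its twist $\mathfrak c_\cE^{\rs}$ thus has two descriptions. It is an open subset of the vector bundle $\mathfrak c_\cE$ over the base, and it is an open subset of a vector bundle over $\cE/N$. In both cases it meets every fiber.

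Our fields are infinite. Over a field, the first description gives a rational point of $\mathfrak c_\cE^{\rs}$, and its image in $\cE/N$ proves (1). Now let the base be a local ring $A$ with residue field $\kappa$. By the second description, a $\kappa$-point of $\cE/N$ lifts to a $\kappa$-point of $\mathfrak c_\cE^{\rs}$. We extend it to a section of $\mathfrak c_\cE$ over $A$. Since $A$ is local, this section lies in $\mathfrak c_\cE^{\rs}$, and its image in $\cE/N$ proves (2).
\end{proof}

\begin{notation}\label{nota:wreath}
Let $N$ be a linear algebraic group. Let $\Sigma\subset N$ be a finite conjugacy class whose elements have order $n$ and commute pairwise. The group $N$ acts on $\Lambda=(\ZZ/n)^\Sigma$ by permuting the basis vectors $e_g$, $g\in\Sigma$. The homomorphism $\varepsilon:\Lambda\to N$ given by $\varepsilon(e_g)=g$ is $N$-equivariant. Hence we have two homomorphisms
\[
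 \alpha,\beta:\Lambda\rtimes N\longrightarrow N,\qquad
 \alpha(\lambda,h)=h,\qquad \beta(\lambda,h)=\varepsilon(\lambda)h.
\]
\end{notation}

\begin{lemma}\label{lem:wreath}
The homomorphisms $\alpha$ and $\beta$ of Notation~\ref{nota:wreath} are liftable.
\end{lemma}
\begin{proof}
Let $\cE$ be an $N$-torsor over a local ring $A$ with residue field $\kappa$. Since $\alpha$ is split, the $\alpha$-reductions of $\cE$ are classified by $H^1(A,\Lambda_\cE)$, where $\Lambda_\cE$ is the twist of $\Lambda$. The twist of $\Sigma$ is the spectrum of a finite \'etale $A$-algebra $A'$, and $\Lambda_\cE$ is the direct image of $\ZZ/n$ from $A'$. The ring $A'$ is semilocal and contains $\CC$, so Kummer theory gives
\[
 H^1(A,\Lambda_\cE)=H^1(A',\ZZ/n)\simeq (A')^\times/(A')^{\times n}.
\]
The same description holds over $\kappa$, compatibly with restriction. Every unit of $A'\otimes_A\kappa$ lifts to a unit of $A'$. Thus $\alpha$ is liftable.

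The elements of $\Sigma$ commute, so $\varepsilon(\Lambda)$ acts trivially on $\Lambda$. It follows that
\[
 \theta(\lambda,h)=(-\lambda,\varepsilon(\lambda)h)
\]
is an involutive automorphism of $\Lambda\rtimes N$. Since $\beta=\alpha\circ\theta$, the homomorphism $\beta$ is liftable as well.
\end{proof}

\subsection{Twisting by a character}
We write $\Gal_F$ for the absolute Galois group of a field $F$. Homomorphisms from $\Gal_F$ are understood to have open kernel. A homomorphism $\varphi:\Gal_F\to H(\CC)$ is a Galois cocycle, and so defines an $H$-torsor over $F$.

\begin{proposition}\label{prop:twist}
Let $g\in H(\CC)$ be an element of finite order $n$ that commutes with the image of $\varphi$, and let $\chi:\Gal_F\to\ZZ/n$ be a character. Then the torsors defined by $\varphi$ and by $g^\chi\varphi$ are linked.
\end{proposition}
\begin{proof}
We write $g=(g_1,g_2)\in H_1\times\Gamma$. Since $H_1$ is connected and $g_1$ is semisimple, some maximal torus $T\subset H_1$ contains $g_1$. Let
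\[
 N=N_H(T)=N_{H_1}(T)\times\Gamma.
\]
The conjugacy class $\Sigma$ of $g$ in $N$ is the product of a Weyl group orbit in $T$ and the conjugacy class of $g_2$ in $\Gamma$. It is finite, and its elements commute pairwise because $\Gamma$ is $2$-Engel. Let $\alpha,\beta$ be as in Notation~\ref{nota:wreath}. By Lemmas~\ref{lem:tori}(2) and~\ref{lem:wreath}, their compositions with the inclusion $N\to H$ are liftable.

The centralizer $C$ of $g$ in $H$ is reductive, has $T$ as a maximal torus, and contains the image of $\varphi$. By Lemma~\ref{lem:tori}(1), there is $c\in C(\overline F)$ such that the cocycle
\[
 \psi_\sigma=c^{-1}\varphi(\sigma)\sigma(c),\qquad\sigma\in\Gal_F,
\]
takes values in $(C\cap N)(\overline F)$. Each $\psi_\sigma$ commutes with $g$ and hence fixes $e_g$. Therefore
\[
 \sigma\longmapsto\bigl(\chi(\sigma)e_g,\psi_\sigma\bigr)
\]
is a cocycle with values in $\Lambda\rtimes N$. Its image under $\alpha$ is $\psi$, which is cohomologous to $\varphi$ in $H$. Its image under $\beta$ is
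\[
 g^{\chi(\sigma)}\psi_\sigma=c^{-1}g^{\chi(\sigma)}\varphi(\sigma)\sigma(c),
\]
which is cohomologous to $g^\chi\varphi$.
\end{proof}

\subsection{Valuations of rank one}
We use two known facts. The first is a theorem of Chernousov, Gille, and Reichstein \cite[Theorem~1.1]{CGR}: over a field containing $\CC$, every torsor under a complex linear algebraic group has a reduction to a finite subgroup. It is therefore defined by a homomorphism $\varphi$ as above.

The second concerns a henselian valued field $F$ whose valuation ring contains $\CC$. The algebraic closure of $F$ is generated by the maximal unramified extension and the radicals of elements of $F$. The inertia subgroup $I\subset\Gal_F$ is central, and every character $I\to\ZZ/n$ is the restriction of a Kummer character $\Gal_F\to\ZZ/n$. This is tame ramification theory in the presence of all roots of unity; see \cite[Chapter~5]{EP}.

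\begin{lemma}\label{lem:henselian}
Theorem~\ref{thm:relocation} holds if $R$ is henselian.
\end{lemma}
\begin{proof}
We represent the torsor by a homomorphism $\varphi:\Gal_K\to H(\CC)$ and use induction on the order of the finite abelian group $\varphi(I)$. If this group is trivial, then $\varphi$ factors through the Galois group of a finite \'etale extension of $R$, and the torsor extends to $R$.

Otherwise we write $\varphi(I)=\langle g\rangle\times I'$, where $g$ has order $n>1$. Since $I$ is central, $g$ commutes with the image of $\varphi$. The first coordinate of $\varphi|_I$ is a character $I\to\ZZ/n$, which we extend to a character $\chi$ of $\Gal_K$. The homomorphism $g^{-\chi}\varphi$ maps $I$ onto the smaller group $I'$. Its torsor is linked to the given one by Proposition~\ref{prop:twist}.
\end{proof}

\begin{lemma}\label{lem:rankone}
Theorem~\ref{thm:relocation} holds if $R$ has rank one.
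\end{lemma}
\begin{proof}
Let $\widehat K$ be the completion of $K$. Its valuation ring $\widehat R$ is henselian. We write the given torsor as $\cE_{x_0}$ with $x_0\in X(K)$. By Lemma~\ref{lem:henselian}, there are points $x_1,\ldots,x_n\in X(\widehat K)$ such that $x_n\in X(\widehat R)$ and the torsors of $x_{i-1}$ and $x_i$ are linked over $\widehat K$. By Lemma~\ref{lem:parametrization}(1),
\begin{equation}\label{eq:chain}
 x_i=m_i(x_{i-1},a_i),\qquad (x_{i-1},a_i)\in\Omega_i(\widehat K),
\end{equation}
where $m_i$ and $\Omega_i$ are defined over $\CC$ and $a_i\in\widehat K^{k_i}$.

We keep $x_0$ fixed and vary the parameters $a_i$. The formulas \eqref{eq:chain} remain defined for nearby parameters, and the point $x_n$ depends on them continuously in the valuation topology. The subset $X(\widehat R)$ is open in $X(\widehat K)$, and $K$ is dense in $\widehat K$. We can therefore choose parameters with coordinates in $K$ for which the last point still belongs to $X(\widehat R)$. The new chain consists of points of $X(K)$, and it ends in $X(K)\cap X(\widehat R)=X(R)$. By Lemma~\ref{lem:parametrization}(2), its consecutive torsors are linked over $K$.
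\end{proof}

\subsection{Valuations of higher rank}
\begin{proof}[Proof of Theorem~\ref{thm:relocation}]
We use induction on the rank of $R$, the case of rank zero being trivial. Let $\mathfrak p$ be the largest nonmaximal prime ideal of $R$. Then $R'=R_{\mathfrak p}$ is a valuation ring of smaller rank. If $\kappa$ is its residue field, then $\overline R=R/\mathfrak p$ is a valuation ring of $\kappa$ of rank one, and $R$ is the inverse image of $\overline R$ in $R'$.

By induction, we may assume that the given torsor extends to a torsor $\cE$ over $R'$. By Lemma~\ref{lem:rankone}, a chain of links over $\kappa$ joins $\cE_\kappa$ to a torsor that extends to $\overline R$. By the definition of a liftable homomorphism, these links lift one after another to $R'$, starting from $\cE$. We may thus also assume that $\cE_\kappa$ extends to $\overline R$.

Let $\cE=\cE_x$ with $x\in X(R')$. The orbit of the reduction $x_\kappa$ under $G(\kappa)$ meets $X(\overline R)$. Since $G(R')\to G(\kappa)$ is surjective, we can choose $x$ so that $x_\kappa\in X(\overline R)$. Let $X_0\subset X$ be an affine open subset containing the image of $\Spec\overline R$. Then $x\in X_0(R')$, and the coordinates of $x$ have residues in $\overline R$. They therefore belong to $R$. Hence $x\in X(R)$, and the torsor extends to $R$.
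\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Elliptic models and the Beckmann--Black property}\label{sec:BB}
On a complete model of $V/\Gamma$, a dominating spray moves points across every branch divisor. We show that this forces full monodromy along its general fiber.

\begin{proof}[Proof of Theorem~\ref{thm:BB}]
Let $(E,p,s)$ be a dominating spray on a smooth projective model $Y$ of $K=\CC(V)^\Gamma$. We choose a dense open subset $Y^\circ\subset Y$ over which an open subset $V^\circ\subset V$ is a $\Gamma$-torsor. Let $\mathcal T$ be the pullback of $V^\circ$ by $s$ to $s^{-1}(Y^\circ)\cap p^{-1}(Y^\circ)$. Its restriction to the zero section is $V^\circ$, so $\mathcal T$ is irreducible.

\emph{The generic fiber.}
Via $p$, we write $\CC(E)=K(t_1,\ldots,t_m)$. Let $K'$ be the algebraic closure of $K$ in $\CC(\mathcal T)$, and let $\Gamma_0$ be the kernel of the action of $\Gamma$ on $K'$. Then
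\[
 \CC(\mathcal T)^{\Gamma_0}=K'(t_1,\ldots,t_m).
\]
This extension of $\CC(E)$ is unramified along every prime divisor of $E$ that dominates $Y$ under $p$. It is also the pullback by $s$ of the extension $\CC(V)^{\Gamma_0}/K$.

Let $D\subset Y$ be a prime divisor, and let $y$ be a smooth point of $D$. Since $s|_{E_y}$ is a submersion at $0_y$, the morphism $s$ is smooth there, and $s^{-1}(D)$ is a smooth divisor near $0_y$, transverse to $E_y$. Its component through $0_y$ therefore dominates $Y$ under $p$. Under $s$, it dominates $D$ and occurs with multiplicity one. It follows that $\CC(V)^{\Gamma_0}/K$ is unramified along $D$.

By purity of the branch locus, the normalization of $Y$ in $\CC(V)^{\Gamma_0}$ is \'etale over $Y$. A smooth projective unirational variety is simply connected \cite{Ser}. Hence $\Gamma_0=\Gamma$ and $K'=K$. After shrinking $Y^\circ$, we may assume that all fibers of $\mathcal T$ over $Y^\circ$, taken with respect to $p$, are geometrically irreducible.

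\emph{Specializing to a given torsor.}
Let $\xi$ be a $\Gamma$-torsor over a field $F\supset\CC$. The twist of $V$ by $\xi$ is an $F$-vector space, so its $F$-points are Zariski dense. The image of a general one is a point $y\in Y^\circ(F)$ over which the fiber of $V^\circ$ is $\xi$. Thus $\mathcal T_y$ is a geometrically irreducible $\Gamma$-torsor over an open subset of $E_y\simeq\AA^m_F$, with fiber $\xi$ at the origin.

Over $\overline F$, the restriction of $\mathcal T_y$ to the generic line through the origin is smooth and irreducible, and it has a rational point over the origin. It is therefore geometrically irreducible. The same then holds for the restriction to a general $F$-line through the origin, and this restriction is the required torsor.
\end{proof}

\begin{corollary}
Finite $2$-Engel groups have the Beckmann--Black property over every field containing $\CC$. If every smooth projective unirational variety is algebraically elliptic, then so do all finite groups.
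\end{corollary}
\begin{proof}
Both assertions follow from Theorem~\ref{thm:BB}; for the first we also use Theorem~\ref{thm:main}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Ban} J.~Banecki, \emph{Retract rational varieties are uniformly retract rational}, arXiv:2411.17892.
\bibitem{Bec} S.~Beckmann, \emph{Is every extension of $\mathbf Q$ the specialization of a branched covering?}, J. Algebra \textbf{164} (1994), 430--451.
\bibitem{Bla} E.~Black, \emph{Deformations of dihedral $2$-group extensions of fields}, Trans. Amer. Math. Soc. \textbf{351} (1999), 3229--3241.
\bibitem{Bog} F.~Bogomolov, \emph{The Brauer group of quotient spaces of linear representations}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{51} (1987), 485--516.
\bibitem{CGR} V.~Chernousov, P.~Gille, and Z.~Reichstein, \emph{Resolving $G$-torsors by abelian base extensions}, J. Algebra \textbf{296} (2006), 561--581.
\bibitem{CT} J.-L.~Colliot-Th\'el\`ene, \emph{Rational connectedness and Galois covers of the projective line}, Ann. of Math. \textbf{151} (2000), 359--373.
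\bibitem{CTS} J.-L.~Colliot-Th\'el\`ene and J.-J.~Sansuc, \emph{The rationality problem for fields of invariants under linear algebraic groups (with special regards to the Brauer group)}, in: Algebraic groups and homogeneous spaces, Tata Inst. Fund. Res., Mumbai, 2007, 113--186.
\bibitem{DKZdouble} A.~Dvorsky, S.~Kaliman, and M.~Zaidenberg, \emph{Algebraic ellipticity of quartic double spaces}, arXiv:2610.07260.
\bibitem{DKZ} A.~Dvorsky, S.~Kaliman, and M.~Zaidenberg, \emph{Algebraically elliptic resolutions in a family of determinantal quartic threefolds}, arXiv:2611.25122.
\bibitem{EP} A.~J.~Engler and A.~Prestel, \emph{Valued fields}, Springer, Berlin, 2005.
\bibitem{Gro} M.~Gromov, \emph{Oka's principle for holomorphic sections of elliptic bundles}, J. Amer. Math. Soc. \textbf{2} (1989), 851--897.
\bibitem{Kal} S.~Kaliman, \emph{A remark on Banecki's theorem}, arXiv:2608.07843.
\bibitem{KZ} S.~Kaliman and M.~Zaidenberg, \emph{Gromov ellipticity and subellipticity}, Forum Math. \textbf{36} (2024), 373--376.
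\bibitem{KZcubic} S.~Kaliman and M.~Zaidenberg, \emph{Algebraic Gromov's ellipticity of cubic hypersurfaces}, arXiv:2402.04462.
\bibitem{Sal1} D.~J.~Saltman, \emph{Noether's problem over an algebraically closed field}, Invent. Math. \textbf{77} (1984), 71--84.
\bibitem{Sal2} D.~J.~Saltman, \emph{Retract rational fields and cyclic Galois extensions}, Israel J. Math. \textbf{47} (1984), 165--215.
\bibitem{Ser} J.-P.~Serre, \emph{On the fundamental group of a unirational variety}, J. London Math. Soc. \textbf{34} (1959), 481--484.
\bibitem{Zai} M.~Zaidenberg, \emph{Algebraic Gromov ellipticity: a brief survey}, arXiv:2409.04776.
\bibitem{Zai2} M.~Zaidenberg, \emph{Algebraic ellipticity of Fano threefolds with two conic bundle structures}, arXiv:2611.28681.
\bibitem{ZS} O.~Zariski and P.~Samuel, \emph{Commutative algebra}, Vol.~II, Van Nostrand, Princeton, 1960.
\end{thebibliography}
\end{document}
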